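# A short proof of uniqueness for lower order terms from disjoint wave data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lassas, Liu, Saksala, Shedlock and Zhao proved that waves sent from one open subset of a closed Riemannian manifold and observed on another determine the magnetic and electric potentials up to gauge. They assume that the receiver set satisfies the geometric control condition and a symmetry condition on distances. We give a short proof. Equality of the data defines a bounded operator that intertwines the two Schrödinger operators. Near the diagonal this operator is multiplication by a function, and that function is the gauge. A separate argument shows that the symmetry condition can be dropped in every dimension $n\ge2$, but not in dimension one.

## 1. Introduction

Let $(N,g)$ be a smooth, closed, connected Riemannian manifold, and let $S,R\subset N$ be nonempty open sets. For $j=1,2$, let $A_j$ be a smooth real one-form and $q_j$ a smooth real function, and put
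$$L_j=(d+iA_j)^*(d+iA_j)+q_j=-\Delta_g-2i\langle A_j,d\,\cdot\,\rangle+\big(i\,d^*A_j+|A_j|^2+q_j\big).$$
Here $\langle\cdot,\cdot\rangle$ is the complex bilinear extension of the metric. For $f\in C_c^\infty((0,2T)\times S)$, let $u_j^f$ solve $(\partial_t^2+L_j)u_j^f=f$ with zero Cauchy data at $t=0$. The source-to-solution map is
$$\Lambda_jf=u_j^f|_{(0,2T)\times R}.$$

We consider two conditions on the receiver set.

**(A1)** Every unit speed geodesic $\gamma:[0,T]\to N$ meets $R$.

**(A2)** Every point of $N$ has an open neighbourhood $U$ such that, for every ordered pair of distinct points $x,y\in U$, some $z\in R$ satisfies $d(z,x)<d(z,y)$.

**Theorem 1** (Lassas–Liu–Saksala–Shedlock–Zhao [8, Theorem 1.2]). *Let $T>\operatorname{diam}N$, and assume (A1) and (A2). If $\Lambda_1=\Lambda_2$, then $q_1=q_2$, and there is $\kappa\in C^\infty(N;\mathbb C)$ such that*
$$|\kappa|=1,\qquad \kappa|_{R\cup S}=1,\qquad A_1=A_2+i\kappa^{-1}d\kappa .$$

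### Previous work

For $S=R$, Saksala and Shedlock [12] proved uniqueness without geometric conditions. For disjoint subsets of a boundary, Kian, Kurylev, Lassas and Oksanen [6] recovered lower order terms under controllability and convexity assumptions.

In the absence of lower order terms, the metric was recovered from disjoint data in [10] and [9] under lower bounds for eigenfunctions. Ylinen [14] recently found the sharp power-type bound for that problem and gave counterexamples at the endpoint.

To my knowledge, the proof in [8] is the only earlier proof of Theorem 1. Like [6], it uses Belishev's boundary control method [2]. It constructs two families of sets shrinking to a point, and then double sequences of waves concentrating there. This determines $\kappa$ one point at a time. Smoothness of $\kappa$ comes from approximate controllability in higher Sobolev spaces. The local gauges are glued by a further weak convergence argument, and $\kappa$ is normalized using the main theorem of [12].

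### What is new

The main contribution is the proof of Theorem 1 in Section 3. It uses none of the constructions just listed and no earlier uniqueness theorem for an inverse problem. Its inputs from wave theory are finite speed of propagation, Tataru's unique continuation theorem, and observability under (A1). All three concern a single wave equation, and all three are also used in [8].

The method also answers a question raised in [8] after Proposition 1.3.

**Theorem 2.** *If $\dim N\ge2$, then Theorem 1 holds without (A2).*

Theorem 2 is proved in Section 4. Section 5 shows that it fails on the circle and that it covers new cases. Neither section is needed for Theorem 1.

### Credit for ideas

Our operator $W$ is a transmutation operator in the spirit of Gelfand and Levitan [3]. Section 4 imitates their comparison of a triangular operator with the adjoint of its inverse. Formula (1) below plays the role of Blagoveščenskiĭ's identity. The comparison of norms of waves through geometric control appears, in dual form, in [8, Lemma 4.3]. Related maps between eigenspaces are used in [14].

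## 2. Three standard lemmas

Let $L$ be either $L_1$ or $L_2$. Define $C(t)=\cos(t\sqrt L)$ by eigenfunction expansion. Since $\cos(t\sqrt\lambda)$ is entire in $\lambda$, the finitely many negative eigenvalues cause no difficulty.

The operator $C(t)$ is self-adjoint on $L^2(N)$, even in $t$, and bounded on every $H^s(N)$ locally uniformly in $t$. For $u\in\mathcal D'(N)$, the wave $C(t)u$ solves $(\partial_t^2+L)w=0$ with Cauchy data $(u,0)$, and it is smooth in $t$ with values in $\mathcal D'(N)$. Moreover,
$$2C(t)C(s)=C(t+s)+C(t-s).\tag{1}$$

Throughout, $T>\operatorname{diam}N$, $Q=(-T,T)\times R$, and $\|\cdot\|$ is the norm of $L^2(N)$. For a nonempty open set $X$, write $X_r=\{x:d(x,X)<r\}$. Note that $X_T=N$.

**Lemma 1** (finite speed and unique continuation). *For $u\in\mathcal D'(N)$ and $r>0$,*
$$u=0\text{ on }X_r\quad\Longleftrightarrow\quad C(t)u=0\text{ on }X\text{ for all }|t|<r .$$

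*Proof.* The implication $\Rightarrow$ is finite speed of propagation.

For $\Leftarrow$ we use Tataru's theorem [13] in its usual global form: *a smooth solution of $(\partial_t^2+L)w=0$ that vanishes on $(-r,r)\times X$ also vanishes on $\{0\}\times X_r$.* See [5, Chapter 3], or apply [7, Theorem 2.3] in the complements of small balls in $X$.

Convolve $C(t)u$ in time with a mollifier supported in $(-\varepsilon,\varepsilon)$. The result is a smooth solution vanishing on $(-r+\varepsilon,r-\varepsilon)\times X$. Apply Tataru's theorem and let $\varepsilon\to0$. ∎

The next lemma is the observability estimate of Rauch–Taylor and Bardos–Lebeau–Rauch [11, 1]. It is often stated without a magnetic term, so we include the usual proof. That proof rests on Hörmander's propagation theorem [4, Theorems 26.1.1 and 26.1.4]:

**(P)** *If $(\partial_t^2+L)w=0$ on $\mathbb R\times N$, then the wave front set of $w$ and its $L^2$ wave front set are unions of null bicharacteristics of $\tau^2-|\xi|_g^2$.*

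These bicharacteristics are the same for $L_1$ and $L_2$. They project to the curves $t\mapsto(t,\gamma(t))$, where $\gamma$ is a unit speed geodesic. Since $R$ is open, (A1) implies that each of them passes over $Q$.

**Lemma 2** (observability). *Under (A1), there is $c>0$ such that $\|u\|\le c\,\|C(\cdot)u\|_{L^2(Q)}$ for all $u\in L^2(N)$.*

*Proof.* Suppose that $u\in H^{-1}(N)$ and $C(\cdot)u|_Q\in L^2(Q)$. By (P), $C(\cdot)u\in L^2((0,1)\times N)$. The numbers $\int_0^1\cos^2(t\sqrt\lambda)\,dt$, for $\lambda\in\operatorname{spec}L$, have a positive lower bound. Hence Parseval's identity gives $u\in L^2(N)$. The closed graph theorem now yields
$$\|u\|\le c\big(\|C(\cdot)u\|_{L^2(Q)}+\|u\|_{H^{-1}}\big).$$

If the lemma failed, there would be $u_k$ with $\|u_k\|=1$ and $C(\cdot)u_k\to0$ in $L^2(Q)$. By Lemma 1, every weak limit point of $(u_k)$ is zero. So $u_k\to0$ in $H^{-1}$ by Rellich's theorem, which contradicts the displayed estimate. ∎

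**Lemma 3.** *Let $U\subset N$ be open, and let $M$ be a bounded operator on $L^2(U)$ whose Schwartz kernel is supported on the diagonal. Then $M\phi=\kappa\phi$ for all bounded measurable $\phi$, where $\kappa=M1\in L^2(U)$.*

*Proof.* Approximation by test functions gives $1_FM1_E=0$ for disjoint compact sets $E,F\subset U$. By inner regularity, the same holds for disjoint Borel sets. Therefore $M1_E=1_EM1_E=1_EM$ as operators, for every Borel set $E$. Applying this to the constant function $1$ proves the claim for simple $\phi$. The general case follows by uniform approximation. ∎

## 3. Proof of Theorem 1

Write $C_j(t)=\cos(t\sqrt{L_j})$.

### Step 1. The operator $W$

Let $\phi\in C_c^\infty(S)$ and $f=\theta(t)\phi(x)$, with $\theta\in C_c^\infty(0,2T)$. Duhamel's formula gives
$$\partial_tu_j^f(t)=\int_0^t\theta(s)\,C_j(t-s)\phi\,ds .$$
Let $\theta$ tend to the Dirac mass at $0$. Since $\Lambda_1=\Lambda_2$ and $C_j$ is even, we get
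$$C_1(t)\phi=C_2(t)\phi\quad\text{on }R,\qquad |t|<2T.\tag{2}$$

Given finitely many $\phi_k\in C_c^\infty(S)$ and $s_k\in(-T,T)$, put
$$v_j=\sum_kC_j(s_k)\phi_k,\qquad j=1,2 .$$
By (1) and (2), $C_1(t)v_1=C_2(t)v_2$ on $Q$. Hence Lemma 2 gives
$$\|v_1\|\le c\,\|C_1(\cdot)v_1\|_{L^2(Q)}=c\,\|C_2(\cdot)v_2\|_{L^2(Q)}\le c'\|v_2\| .$$
Thus $v_2\mapsto v_1$ is a well defined bounded linear map.

Its domain is dense in $L^2(N)$. Indeed, if $u$ is orthogonal to every $v_2$, then $C_2(s)u=0$ on $S$ for $|s|<T$, so $u=0$ by Lemma 1.

The map therefore extends to a bounded operator $W$ on $L^2(N)$. By continuity,
$$C_1(t)Wu=C_2(t)u\quad\text{on }R,\qquad |t|<T,\quad u\in L^2(N).\tag{3}$$

### Step 2. Three properties of $W$

**(a)** *$Wu=u$ on $R$ for all $u\in L^2(N)$, and $W\phi=\phi$ for all $\phi\in C_c^\infty(S)$.*

Take $t=0$ in (3), and $s_k=0$ in the definition of $W$.

**(b)** *$L_1W\phi=WL_2\phi$ in $\mathcal D'(N)$ for all $\phi\in C^\infty(N)$.*

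Differentiate (3) twice in $t$ with $u=\phi$, and then use (3) with $u=L_2\phi$. On $Q$ this gives
$$C_1(t)L_1W\phi=C_2(t)L_2\phi=C_1(t)WL_2\phi .$$
Now apply Lemma 1 to $L_1W\phi-WL_2\phi$.

**(c)** *The Schwartz kernel $K(x,y)$ of $W$ is supported in the closed set*
$$\Gamma=\{(x,y):d(z,x)\ge d(z,y)\text{ for all }z\in R\}.$$

Let $(x,y)\notin\Gamma$. Choose $z\in R$ and $r$ with $d(z,x)<r<d(z,y)$; then $r<T$. Choose $\varepsilon\in(0,r)$ with $X=B(z,\varepsilon)\subset R$, so that $X_{r-\varepsilon}=B(z,r)$.

Suppose that $u=0$ on $B(z,r)$. By Lemma 1, $C_2(t)u=0$ on $X$ for $|t|<r-\varepsilon$. By (3), the same holds for $C_1(t)Wu$. By Lemma 1 again, $Wu=0$ on $B(z,r)$. Thus $K$ vanishes on $B(z,r)\times\{d(z,\cdot)>r\}$, which is a neighbourhood of $(x,y)$.

### Step 3. Near the diagonal, $W$ is a multiplication operator

Let $U$ be a neighbourhood as in (A2). That condition says exactly that $\Gamma\cap(U\times U)$ is the diagonal of $U$. By (c), Lemma 3 applies to the operator $u\mapsto(Wu)|_U$ on $L^2(U)$. So there is $\kappa_U\in L^2(U)$ with
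$$W\phi=\kappa_U\phi\quad\text{on }U,\qquad\phi\in C_c^\infty(U).$$

Taking $\phi\in C_c^\infty(U\cap U')$ shows that $\kappa_U=\kappa_{U'}$ on $U\cap U'$. Since $N$ is compact, these functions define a single $\kappa\in L^2(N)$. It satisfies
$$\kappa=1\ \text{ on }R\cup S,\qquad L_1(\kappa\phi)=\kappa L_2\phi\quad\text{for all }\phi\in C^\infty(N).\tag{4}$$
The first identity follows from (a). For the second, a partition of unity reduces us to $\phi\in C_c^\infty(U)$. The identity then holds on $U$ by (b), and both sides vanish outside $\operatorname{supp}\phi$.

### Step 4. The function $\kappa$ is the gauge

Taking $\phi=1$ in (4) gives $L_1\kappa=(L_21)\kappa$, so $\kappa$ is smooth by elliptic regularity. By this equation and the Leibniz rule,
$$0=L_1(\kappa\phi)-\kappa L_2\phi=-2\big\langle d\kappa+i\kappa(A_1-A_2),\,d\phi\big\rangle$$
for all $\phi\in C^\infty(N)$. Hence
$$d\kappa=-i\kappa(A_1-A_2).$$

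Since $A_1-A_2$ is real, $d|\kappa|^2=0$. As $N$ is connected and $\kappa=1$ on $R$, we obtain $|\kappa|=1$ and $A_1=A_2+i\kappa^{-1}d\kappa$.

It follows that $d+iA_1=\kappa(d+iA_2)\bar\kappa$, and so $L_1-q_1=\kappa(L_2-q_2)\bar\kappa$. But $L_1=\kappa L_2\bar\kappa$ by (4). Therefore $q_1=q_2$, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Condition (A2) was used only in Step 3. It therefore suffices to find $\kappa\in L^2(N)$ satisfying (4), assuming (A1) and $\dim N\ge2$.

Exchanging the indices in Step 1 shows that $W$ is invertible, and that the kernel of $W^{-1}$ is also supported in $\Gamma$. Put $V=(W^{-1})^*$. Its kernel is supported in
$$\Gamma'=\{(x,y):(y,x)\in\Gamma\}.$$

By (b) and its analogue for $W^{-1}$, the operator $W$ maps each eigenspace of $L_2$ onto the eigenspace of $L_1$ with the same eigenvalue. The same is then true of $V$. Consequently $W$, $W^{-1}$ and $V$ are bounded on every $H^s(N)$, identity (3) extends to $u\in\mathcal D'(N)$, and $E=W-V$ satisfies
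$$C_1(t)E=EC_2(t),\qquad t\in\mathbb R .$$

**Claim 1.** *The kernel $e$ of $E$ is smooth.*

*Proof.* Recall that a continuous operator on $\mathcal D'(N)$ has a smooth kernel if and only if its range lies in $C^\infty(N)$.

Let $\chi\in C_c^\infty(R)$ be real, let $u\in\mathcal D'(N)$, and put $v=W^{-1}(\chi u)$. By (3), the waves $C_2(t)v$ and $C_1(t)(\chi u)$ agree on $Q$. By (P) and (A1), they have the same wave front set. The second wave vanishes near $(0,x)$ whenever $x\notin\operatorname{supp}\chi$, so $v$ is smooth outside $\operatorname{supp}\chi$. Also $v=\chi u$ on $R$. Hence $v-\chi u$ is smooth on $N$.

Thus $(W^{-1}-I)\chi$ has a smooth kernel. So does its adjoint $\chi(V-I)$, which equals $-\chi E$ because $\chi W=\chi$.

Since $\chi$ is arbitrary, the wave $C_1(t)Eu=EC_2(t)u$ is smooth on $Q$ for every $u\in\mathcal D'(N)$. By (P) and (A1), it is smooth everywhere. Setting $t=0$ gives $Eu\in C^\infty(N)$. ∎

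Let $D$ be the diagonal of $N\times N$. We use the standard facts that cut loci are closed and have measure zero, and that $d(x,\cdot)$ is smooth away from $x$ and its cut locus.

**Claim 2.** *$\Gamma\cap\Gamma'=D$, and $e$ vanishes to infinite order on $D$.*

*Proof.* Let $(x,y)\in\Gamma\cap\Gamma'$, so that $d(x,\cdot)$ and $d(y,\cdot)$ restrict to the same function $\rho$ on $R$. Choose $z\in R\setminus\{x,y\}$ outside both cut loci. Then $x=\exp_z(-\rho(z)\nabla\rho(z))=y$.

For the second assertion, fix $y\in N$. Since $R$ is open and $\dim N\ge2$, there are $z_1,z_2\in R\setminus\{y\}$, outside the cut locus of $y$, whose minimizing geodesics from $y$ have linearly independent initial directions $\theta_1,\theta_2$. The cone
$$\{v\in T_yN:\langle v,\theta_1\rangle>0>\langle v,\theta_2\rangle\}$$
is open and nonempty.

For $v$ in this cone and small $s>0$, the point $x=\exp_y(sv)$ satisfies
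$$d(z_1,x)<d(z_1,y),\qquad d(z_2,x)>d(z_2,y).$$
So $(x,y)$ lies outside $\Gamma\cup\Gamma'$, which contains $\operatorname{supp}e$. Therefore each homogeneous term of the Taylor series of $v\mapsto e(\exp_yv,y)$ at $0$ vanishes on the cone, and hence vanishes identically. This holds for every $y$, and $(y,v)\mapsto(\exp_yv,y)$ parametrizes a neighbourhood of $D$. ∎

Put $k=1_\Gamma\,e$. By Claim 2, each point outside $D$ has a neighbourhood that misses $\Gamma$ or misses $\Gamma'$. In the first case $k=0=K$ there. In the second case $k=e=K$ there.

Thus, outside $D$, we have $K=k$, and $k$ is locally equal to $0$ or to $e$. By Claim 2, all derivatives of $k$ are $O(d(x,y)^m)$ for every $m$. Hence $k\in C^\infty(N\times N)$.

Let $B$ be the operator with kernel $k$. By Lemma 3, there is $\kappa\in L^2(N)$ with
$$W\phi=\kappa\phi+B\phi,\qquad\phi\in C^\infty(N).$$
By (a), $K$ is the kernel of the identity on $R\times R$ and on $S\times S$. So $k=0$ on these sets, and $\kappa=1$ on $R\cup S$. Finally, (b) gives
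$$L_1(\kappa\phi)-\kappa L_2\phi=(BL_2-L_1B)\phi .$$
The operator on the left has its kernel supported in $D$, and the one on the right has a smooth kernel. Both must therefore vanish. This proves (4), and Step 4 completes the proof. ∎

## 5. Two examples

**Condition (A2) cannot be dropped on the circle.** Let $N=\mathbb R/2\pi\mathbb Z$, $S=(-1,1)$, $R=S+\pi$ and $T=2\pi$. Then (A1) holds. Take $A_1=A_2=0$. Let $q_1\ge0$ be smooth, even, zero on $R\cup S$, and not $\pi$-periodic. Put $q_2(x)=q_1(x+\pi)$, so that $q_2\ne q_1$.

For $\mu>0$, let $G_j$ be the kernel of $(L_j+\mu^2)^{-1}$, which is symmetric. Set $h(x,y)=G_1(x+\pi,y)$ for $x,y\in S$. Then $\partial_x^2h=\partial_y^2h=\mu^2h$ and $h(-x,-y)=h(x,y)$. Therefore
$$h(x,y)=a\cosh\mu x\,\cosh\mu y+b\sinh\mu x\,\sinh\mu y$$
for some constants $a,b$. In particular $h$ is symmetric, and
$$G_2(x+\pi,y)=G_1(x,y+\pi)=h(y,x)=h(x,y)=G_1(x+\pi,y).$$
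So $G_1=G_2$ on $R\times S$ for every $\mu>0$. Uniqueness for the Laplace transform in $t$ gives $\Lambda_1=\Lambda_2$.

**Condition (A1) does not imply (A2) on surfaces.** Let $N$ contain a closed disc $\{r\le3\}$ with a smooth metric $dr^2+f(r)^2d\vartheta^2$. Assume that $f'>0$ on $[0,3]$, and that $f(r)=\varepsilon r$ on $[1,3]$ with $\varepsilon=1/200$. Let $R$ be the complement of the disc.

The function $\int_0^rf$ has Hessian $f'g>0$ on the disc. So geodesics leave the disc in uniformly bounded time, and (A1) holds for large $T$.

Consider a minimizing geodesic from a point with $r=r_0\in(3/2,2)$ to a point $z\in R$, and stop it when it first reaches $r=3$. Its length is at most $3-r_0+3\pi\varepsilon$, so it stays in $\{r\ge1\}$. If $\dot r$ vanished somewhere, Clairaut's relation would give $\dot r^2\le8/9$ throughout. The length would then be at least $3(3-r_0)/\sqrt8$, which exceeds the bound above. Hence $\dot r>0$ initially.

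It follows that, for every $z\in R$, the function $d(z,\cdot)$ decreases along meridians in $\{3/2<r<2\}$. Thus (A2) fails, while Theorem 2 applies.
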